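\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pfa}{p_{\rm FA}}
\newcommand{\pdet}{p_{\rm det}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Natura non facit saltus: Waveform-free search for extreme mass-ratio inspirals with guaranteed sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The most sensitive wide-prior search for extreme mass-ratio inspirals (EMRIs) that includes the LISA response detects 94\% of its injections at a signal-to-noise ratio (SNR) of 30, for a false-alarm probability of $10^{-2}$. It relies on a stochastic optimizer and an empirical background.
We present a deterministic single-harmonic search that sums the likelihood over a whole lattice of smooth time-frequency tracks.
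We prove that, at the same false-alarm probability, it detects every harmonic obeying explicit smoothness bounds with probability above 95\% at an in-band SNR of 21.5, with an operation count comparable to that of existing searches. A more expensive version reaches SNR 20. At a false-alarm probability of $10^{-4}$ these thresholds become 21.9 and 20.4.
We verify the phase bounds, including the Doppler modulation for any sky position, over the full range of a published catalog of fits to relativistic harmonics in the 3--8 mHz band. The amplitude can be any slowly varying complex function.
For unmodulated signals from this catalog we guarantee 96\% detection at SNR 19.4. The most recent optimizer-based search needs SNR 28.3 for this rate with a wide prior, although it does better than ours with a narrow one.
All results are analytic.
\end{abstract}

\maketitle

\section{Introduction}

A stellar-mass compact object spiraling into a massive black hole completes some $10^5$ gravitational-wave cycles in the band of the Laser Interferometer Space Antenna (LISA). These extreme mass-ratio inspirals (EMRIs) probe black-hole spacetimes and galactic nuclei, and forecasts of their number commonly assume detection at a signal-to-noise ratio (SNR) of 20~\cite{Babak17}. Three obstacles keep blind searches from that value:
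\begin{itemize}
\item[$(i)$] A coherent template bank is far too large to evaluate~\cite{Gair04}.
\item[$(ii)$] Short coherent segments broaden the peak of the statistic, but each segment adds noise. Long segments add less noise and leave a peak that an optimizer can miss.
\item[$(iii)$] The likelihood has many secondary maxima~\cite{Chua22}. The sensitivity and background of a stochastic search therefore depend on its convergence and must be measured by simulation.
\end{itemize}

Early searches used Monte Carlo methods with physical~\cite{Babak09,Cornish11} or phenomenological~\cite{Wang12} waveforms. Hierarchical methods have since recovered individual loud sources from wide priors~\cite{Ye24,Strub25}, including generic orbits at SNR near 50~\cite{Zou26}.

Speri, Tenorio, Chapman-Bird and Gerosa~\cite{Speri25} measured the sensitivity of a single-harmonic search over a population. They maximize a sum of powers from up to 631 short Fourier transforms over a 20-dimensional family of tracks. At SNR 30 they detect 94\% of the sources for a false-alarm probability $\pfa=10^{-2}$, and 80\% for $\pfa=10^{-4}$. This framework has since been applied to eccentric populations~\cite{Salgado26} and to parameter recovery~\cite{Fantoccoli26}.

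Cutler and Bustamante-Rosell~\cite{Cutler26}, who regard Ref.~\cite{Speri25} as the most sensitive EMRI search so far, propose a statistic that sums matched-filter power over time delays. They test it on a five-parameter harmonic with flat amplitude and no detector motion. With a prior box fitted to their source catalog, 46 of 48 runs exceed the $\pfa=10^{-2}$ threshold at SNR 14.1. With a box ten times wider in each parameter, the same count requires SNR 28.3.

Dynamic programming avoids optimizers altogether. It has been used for chains of linear chirplets~\cite{Chassande06,Candes08}, for continuous waves~\cite{Suvorova17} and for light inspirals~\cite{Rodriguez26}. These are the closest precedents for our algorithm.

To our knowledge, no computationally feasible EMRI search comes with a proved detection probability. Can one be guaranteed for each source, and below SNR 30? Can this be done without a waveform model, and in the presence of the motion of LISA?

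In this work we answer both questions for smooth harmonics. Our segments number a few tens, and consecutive segments are linked by a penalty on the third or fourth derivative of the track. The sum of the likelihood over all tracks is computed by the forward algorithm~\cite{Rabiner89}. We bound this sum from below with a variational argument of the ``bits-back'' type~\cite{Hinton93}, which recovers part of the trials factor incurred by discretization. These tools are standard. The construction and the resulting sensitivity guarantee are new. Section~\ref{sec:methods} defines the search, Sec.~\ref{sec:results} proves and evaluates the guarantee, and Sec.~\ref{sec:conclusions} discusses its limits. We report no simulations.

\section{Methods}\label{sec:methods}

\subsection{EMRI frequency evolution}

We analyze one data channel with stationary Gaussian noise of known spectrum $S_n$ and duration $T=1$~yr. A band $[f_1,f_2]$ is parametrized by
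\begin{equation}
f=\sqrt{f_1f_2}\,e^{\kappa y},\quad \kappa=\tfrac12\ln(f_2/f_1),\quad |y|\le1 .
\end{equation}
As usual, we write sums over Fourier bins as integrals. The whitened data are $d(y)=2\tilde d(f)\sqrt{\kappa f/S_n(f)}$, so that the $L^2(dy)$ norm of a signal is its SNR. In noise, orthonormal filters give independent complex outputs whose real and imaginary parts are independent standard normal variables.

We write a harmonic as
\begin{equation}\label{eq:signal}
h(y)=A(y)\exp\Big[2\pi i\int^y g(y')\,dy'\Big],\qquad \rho=\|A\| .
\end{equation}
We call $g$ the track and the complex function $A$ the envelope. For a static detector $g=\kappa f\,t(f)$, where $t(f)$ is the time at which the harmonic reaches frequency $f$. The Doppler phase is included in $g$. The intrinsic amplitude, the noise weighting and the antenna pattern are included in $A$. Throughout, $\rho$ is the SNR of this harmonic in this band.

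We divide $[-1,1]$ into $K$ segments of width $\ell=2/K$; segmenting in frequency follows Ref.~\cite{Bandopadhyay23}. We also fix an order $r\in\{3,4\}$. Our only assumptions on the signal are the following, with $g$ extended in any convenient way to $J=[-1-\ell,1+\ell]$.
\begin{itemize}
\item[(a)] For $0\le k<r$, the derivative $g^{(k)}$ stays in a prescribed interval $I_k$ on $J$.
\item[(b)] $g^{(r-1)}$ is Lipschitz, with $|g^{(r)}|\le M_\infty$ and $\frac12\int_J (g^{(r)})^2dy\le M_2^2$.
\item[(c)] $A$ is absolutely continuous and $\|A'\|\le2\pi\nu\|A\|$.
\end{itemize}
Condition (c) limits the root-mean-square modulation of the envelope to $2\nu$ cycles across the band. We adopt $\nu=3/2$, that is, three cycles, because the LISA antenna pattern consists of the first few harmonics of the year~\cite{Cutler98}. We also give results for $\nu=3$.

\subsection{Lattice of tracks}

Place nodes at $y_i=-1+(i-r/2)\ell$ for $i=1,\dots,K+r-1$. The nodes $y_j,\dots,y_{j+r-1}$ are symmetric about the center of segment $j$. A \emph{path} is a sequence of integers $c=(c_i)$. On segment $j$, its track $g_c$ is the polynomial of degree $r-1$ with
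\begin{equation}
g_c(y_i)=\frac{c_i}{2\ell},\qquad i=j,\dots,j+r-1 .
\end{equation}
The $r$ integers $(c_j,\dots,c_{j+r-1})$ form the \emph{state} of that segment.

Let $\Delta$ be the forward difference. A state is admissible if, for each $k<r$, the integer $\Delta^kc_j$ lies within $3\cdot2^{k-1}$ of the interval $2\ell^{k+1}I_k$. These differences determine the state, so the number of admissible states is at most
\begin{equation}\label{eq:N}
N=\prod_{k=0}^{r-1}n_k,\qquad n_k=\big\lfloor 2\ell^{k+1}|I_k|\big\rfloor+3\cdot2^k+1 .
\end{equation}
A path is admissible if all its states are. We give it the weight
\begin{equation}\label{eq:prior}
W(c)=\frac1N\prod_{j=1}^{K-1}P(\Delta^rc_j),\quad P(k)=\frac{e^{-k^2/2\sigma^2}}{Z_\sigma},
\end{equation}
where $Z_\sigma$ normalizes $P$ on the integers. A path is determined by its first state and its $r$th differences, so $\sum_cW(c)\le1$. By Poisson summation, $Z_\sigma=\sqrt{2\pi}\,\sigma$ with relative error below $10^{-40}$ for $\sigma^2\ge5$.

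\subsection{Semi-coherent detection statistic}

Let $s\in[0,1]$ be the position within segment $j$. We remove the phase of the path from the data and project on the first two cosine modes:
\begin{align}
z_j&=\ell^{-1/2}\int_j d(y)\,e^{-2\pi i\int^y g_c}\,dy,\\
\hat z_j&=\ell^{-1/2}\int_j d(y)\,e^{-2\pi i\int^y g_c}\sqrt2\cos(\pi s)\,dy .
\end{align}
The phase integrals start at the left end of the segment. The two filters are orthonormal and depend only on the state. The second collects power that leaks from the first because of envelope modulation or track error, in the spirit of loosely coherent searches~\cite{Dergachev10}. Our statistic is
\begin{align}
\mathcal B&=\sum_{c\ {\rm admissible}}W(c)\prod_{j=1}^K\mathcal L_j(c),\label{eq:B}\\
\mathcal L_j&=\tfrac{2}{25}\exp\Big[\tfrac25\big(|z_j|^2+\tfrac34|\hat z_j|^2\big)\Big].
\end{align}
Here $\mathcal L_j$ is the likelihood ratio for independent Gaussian amplitudes in the two modes, with variances 4 and $3/2$ per quadrature.

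\subsection{Search strategy}\label{sec:strategy}

The sum in Eq.~\eqref{eq:B} has exponentially many terms, but it can be evaluated exactly. On admissible states set $F_1=\mathcal L_1/N$ and
\begin{multline}\label{eq:forward}
F_{j+1}(c_{j+1},\dots,c_{j+r})=\mathcal L_{j+1}\\
\times\sum_{c_j}P(\Delta^rc_j)\,F_j(c_j,\dots,c_{j+r-1}),
\end{multline}
with $F_j=0$ on all other states. Then $\mathcal B$ is the sum of $F_K$ over states. Each state has at most $n_{r-1}$ admissible predecessors, so the recursion takes at most $KNn_{r-1}$ multiply-adds.

Adding 1 to every entry of a state multiplies the integrand of $z_j$ by $e^{-i\pi s}$. For fixed differences, all $n_0$ values of $z_j$ therefore come from one Fourier transform in $y$. Moreover,
\begin{equation}
\hat z_j(c)=\frac{z_j(c+1)+z_j(c-1)}{\sqrt2}.
\end{equation}
The filtering thus requires about $KN$ outputs of fast Fourier transforms, which are nonuniform because the bins are equally spaced in $f$. The cost does not depend on the data.

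\subsection{Detection probability and false alarm rate}

We declare a detection when
\begin{equation}\label{eq:test}
\mathcal B\ge1/\pfa .
\end{equation}
The detection probability $\pdet$ is the probability of this event for a fixed signal~\eqref{eq:signal} in noise. A lower bound that holds for every signal in a class also holds for every population drawn from it.

\section{Results}\label{sec:results}

\subsection{Search under noise and signal hypothesis}

Let $\epsilon_3=1/16$, $\epsilon_4=3/128$ and $D=7K/2-1$. Define a mismatch $\mu$, an effective logarithmic trials factor $H$, and a critical SNR $\rho_*$:
\begin{align}
\mu&=\tfrac1{16}+\big(\ell\nu+\epsilon_r\ell^{r+1}M_\infty\big)^2,\label{eq:mu}\\
H&=\ln N+(K-1)\ln Z_\sigma-\tfrac23(K+r-1)\nonumber\\
&\quad+\frac{4K\ell^{2r+2}M_2^2+\frac14\binom{2r}{r}(K-1)}{2\sigma^2},\label{eq:H}\\
\rho_*^2&=\tfrac52\big(H+K\ln\tfrac{25}2-\ln\pfa\big)-D .\label{eq:rhostar}
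\end{align}
We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:main}
The test~\eqref{eq:test} has false-alarm probability at most $\pfa$. If the signal satisfies (a)--(c) with $\mu<1$, and $z=\rho\sqrt{1-\mu}-\rho_*$ lies in $[3/2,\rho_*]$, then
\begin{equation}\label{eq:miss}
1-\pdet\le\Phi(-z)\exp\left[\frac{D\,(z+1/z)^2}{4\rho_*^2}\right].
\end{equation}
\end{theorem}

The proof averages over the paths that surround the true track. We need three lemmas.

\begin{lemma}[Rounding]\label{lem:round}
For every real $x$ there is a random integer within $3/2$ of $x$, with mean $x$, variance $1/4$ and entropy greater than $2/3$ nats.
\end{lemma}

\begin{proof}
Write $x=n+e$ with $n$ an integer and $|e|\le1/2$. Give $n$ and $n\pm1$ the quadratic B-spline weights
\begin{equation}
p_0=\tfrac34-e^2,\qquad p_\pm=\tfrac12(\tfrac12\pm e)^2 .
\end{equation}
Then $p_+-p_-=e$ and $p_++p_-=\frac14+e^2$, which gives the mean and variance.

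The entropy of a coin with bias $p$ is at least $4\ln2\;p(1-p)$~\cite{Topsoe01}. Apply this first to the choice between $n$ and its neighbors, and then to the choice of neighbor. With $w=e^2\le1/4$, the entropy divided by $4\ln2$ is at least
\begin{equation}
p_0(1-p_0)+\frac{p_+p_-}{1-p_0}=\frac14-\frac{4w(\frac14-w)^2}{1+4w}.
\end{equation}
The last numerator is at most $1/108$, and $4\ln2\,(\frac14-\frac1{108})>\frac23$.
\end{proof}

Let $Q$ be the distribution on paths obtained by applying Lemma~\ref{lem:round} independently to each $x_i=2\ell g(y_i)$. By the mean value theorem and (a), $\Delta^kx_j\in2\ell^{k+1}I_k$. Rounding changes this difference by at most $3\cdot2^{k-1}$, so $Q$ is supported on admissible paths. Define an operator $G$ by
\begin{equation}
\langle d,Gd\rangle=\E_Q\sum_{j=1}^K\big(|z_j|^2+\tfrac34|\hat z_j|^2\big).
\end{equation}
For each path the $2K$ filters are orthonormal. Hence $0\le G\le1$, and $G$ has finite rank and trace $7K/2$ as a real operator. It does not depend on the noise.

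\begin{lemma}[Captured power]\label{lem:power}
Under (a)--(c), $\langle h,Gh\rangle\ge(1-\mu)\rho^2$.
\end{lemma}

\begin{proof}
On one segment, expand $X=he^{-2\pi i\int g_c}$ in the orthonormal cosine basis, with coefficients $X_k$. Parseval's identity for $X'$ gives $\sum_kk^2|X_k|^2=(\ell/\pi)^2\|X'\|^2$. Therefore
\begin{align}
|X_0|^2+\tfrac34|X_1|^2&\ge\sum_{k\ge0}\big(1-\tfrac14k^2\big)|X_k|^2\nonumber\\
&=\|X\|^2-\frac{\ell^2}{4\pi^2}\|X'\|^2 .
\end{align}
Summing over segments and averaging over $Q$,
\begin{equation}\label{eq:loss}
\rho^2-\langle h,Gh\rangle\le\ell^2\,\E_Q\Big\|\frac{A'}{2\pi}+i(g-g_c)A\Big\|^2 .
\end{equation}

The mean $\bar g=\E_Qg_c$ is the Lagrange interpolant of $g$ on each segment. Put $\tau=s-\frac12$ and $q=\frac14-\tau^2\in[0,\frac14]$. The interpolation remainder is at most $\ell^rM_\infty$ times $|\tau|(1-\tau^2)/6$ for $r=3$, and times $q(2+q)/24$ for $r=4$. Thus $|g-\bar g|\le\epsilon_r\ell^rM_\infty$.

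The variance of $g_c(y)$ is $1/(16\ell^2)$ times the sum of the squared Lagrange weights. This sum equals
\begin{equation}
1-\tfrac32\tau^2(1-\tau^2)\quad\text{or}\quad1-q-\tfrac{29}{18}q^2-\tfrac59q^3
\end{equation}
for $r=3$ or $r=4$, and is at most 1.

Since $g_c-\bar g$ has mean zero, the right side of Eq.~\eqref{eq:loss} is at most
\begin{equation}
\frac{\rho^2}{16}+\ell^2\Big\|\frac{A'}{2\pi}+i(g-\bar g)A\Big\|^2 .
\end{equation}
By (c) and the triangle inequality, this is at most $\mu\rho^2$.
\end{proof}

\begin{lemma}[Noise fluctuations]\label{lem:noise}
Suppose $\langle h,Gh\rangle^{1/2}\ge\rho_*+z$ with $3/2\le z\le\rho_*$. Then the probability that $\langle d,Gd\rangle<\rho_*^2+D$ is at most the right side of Eq.~\eqref{eq:miss}.
\end{lemma}

\begin{proof}
Work in the range of $G$, regarded as a real space. Write $G^{1/2}d=ae+\xi$, where $e$ is a unit vector, $a\ge\rho_*+z$, and $\xi$ is a centered Gaussian with covariance $G$. The variable $\zeta=\langle e,\xi\rangle$ has variance $v=\langle e,Ge\rangle\in(0,1]$.

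The vector $R=\xi-\zeta Ge/v$ is independent of $\zeta$ and orthogonal to $e$. Its covariance $G-(Ge)(Ge)^{\mathsf T}/v$ has eigenvalues $\gamma_i\in[0,1]$. Since $G^2\le G$, we have $\|Ge\|^2\le v$, and so $\sum_i\gamma_i\ge D$. Also
\begin{equation}
\langle d,Gd\rangle=(a+\zeta)^2+\|R+\zeta(Ge/v-e)\|^2 .
\end{equation}
Anderson's inequality~\cite{Anderson55} states that shifting a centered Gaussian cannot increase the probability of a centered ball. Applied at fixed $\zeta$, it bounds the required probability by that of $(a+\zeta)^2+Y<\rho_*^2+D$, where $Y=\|R\|^2$. By concavity of the square root, this event implies
\begin{equation}
\zeta<-z+x,\qquad x=\frac{D-Y}{2\rho_*}.
\end{equation}

Let $\eta(z)=\Phi'(z)/\Phi(-z)$. This function is increasing and at most $z+1/z$. We claim that for every fixed $x$,
\begin{equation}\label{eq:tangent}
\Pr(\zeta<-z+x)\le\Phi(-z)e^{\eta x}.
\end{equation}
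For $x\le z$ this follows from $v\le1$ and the concavity of $\ln\Phi$. For $x>z$ the right side exceeds 1, because $\Phi(-z)e^{\eta z}$ exceeds 1.2 at $z=3/2$ and has logarithmic derivative $z\eta'>0$.

Finally put $\beta=\eta/(2\rho_*)\le1$. Then
\begin{equation}
\E e^{\eta x}=e^{\beta D}\prod_i(1+2\beta\gamma_i)^{-1/2}\le e^{\beta^2D},
\end{equation}
since $\frac12\ln(1+2\beta\gamma_i)\ge(\beta-\beta^2)\gamma_i$. Averaging Eq.~\eqref{eq:tangent} over $Y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In noise, $\E e^{2|z_j|^2/5}=5$ and $\E e^{3|\hat z_j|^2/10}=5/2$. The outputs along a fixed path are independent, so $\E\mathcal B=\sum_cW(c)\le1$. Markov's inequality gives the false-alarm bound.

For any data, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\ln\mathcal B\ge\E_Q\Big[\sum_j\ln\mathcal L_j+\ln W-\ln Q\Big].
\end{equation}
By Lemma~\ref{lem:round}, $-\E_Q\ln Q\ge\frac23(K+r-1)$ and
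\begin{equation}
\E_Q(\Delta^rc_j)^2=(\Delta^rx_j)^2+\tfrac14\tbinom{2r}{r}.
\end{equation}
Next, $\Delta^rx_j=2\ell^r\int b_j\,g^{(r)}dy$, where $b_j\ge0$ is the B-spline on the nodes $y_j,\dots,y_{j+r}$. These splines satisfy $\int b_j\,dy=\ell$ and $\sum_jb_j\le1$. The Cauchy--Schwarz inequality and (b) yield
\begin{equation}
\sum_j(\Delta^rx_j)^2\le4\ell^{2r+1}\!\int_J(g^{(r)})^2\le4K\ell^{2r+2}M_2^2 .
\end{equation}
Equation~\eqref{eq:gibbs} now becomes
\begin{equation}
\ln\mathcal B\ge\tfrac25\langle d,Gd\rangle-K\ln\tfrac{25}2-H .
\end{equation}
Thus $\langle d,Gd\rangle\ge\rho_*^2+D$ implies a detection, and Lemmas~\ref{lem:power} and~\ref{lem:noise} give Eq.~\eqref{eq:miss}.
\end{proof}

The proof remains valid if $\mu$, $H$ and $\rho_*$ are rounded up and $z$ is rounded down. In particular, a bound obtained at one SNR holds at all larger SNRs.

\subsection{Coverage of the parameter space}

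We now verify (a) and (b) for a published family of EMRI tracks. Reference~\cite{Cutler26} fits relativistic harmonics from the \texttt{few} package~\cite{Katz21} on $[f_1,f_2]=[3,8]$~mHz, where $\kappa=0.4904$, with
\begin{equation}\label{eq:family}
\ln\Big(f_1f_2\frac{dt}{df}\Big)=\sum_{k=0}^4\alpha_kU_k(y).
\end{equation}
The $U_k$ are Chebyshev polynomials of the second kind. About 40\% of the sources sampled there cross the band within a year and are well fitted. Table~I of that paper lists the ranges of their coefficients, with a 20\% margin added at each end. Removing the margin and rounding outward shows that all these fits satisfy
\begin{equation}\label{eq:box}
\begin{aligned}
\alpha_1&\in[-0.985,-0.61],&\alpha_2&\in[-0.057,0],\\
\alpha_3&\in[-0.0056,0.0019],&\alpha_4&\in[-0.0012,0.0004].
\end{aligned}
\end{equation}
We add the Doppler phase $2\pi fR_\odot\cos[\Omega t(f)-\phi]$~\cite{Cutler98}, where $\Omega=2\pi/T$. The projected orbital radius $R_\odot\le500$~s and the angle $\phi$ are set by the sky position.

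\begin{proposition}\label{prop:family}
Let $t(f)\in[0,T]$ satisfy Eqs.~\eqref{eq:family} and \eqref{eq:box}, and let $\ell\le0.08$. For every sky position, (a) holds with
\begin{equation}\label{eq:intervals}
\begin{aligned}
I_0&=[-0.15,1.35]\times10^5,&I_1&=[-0.1,1.3]\times10^5,\\
I_2&=[-0.8,1.0]\times10^5,&I_3&=[-1.0,1.6]\times10^5 .
\end{aligned}
\end{equation}
Condition (b) holds with $M_2=M_\infty=1.6\times10^5$ for $r=3$, and with $M_2=5.6\times10^5$, $M_\infty=1.05\times10^6$ for $r=4$. Without the Doppler phase, both constants can be taken as $1.34\times10^5$ for $r=3$ and $2.6\times10^5$ for $r=4$.
\end{proposition}

\begin{proof}
\emph{Intrinsic track.} Primes denote $y$ derivatives. Put $g_0=\kappa ft$, $u=\kappa ft'$ and $\psi=\ln u$. Then $g_0'=\kappa g_0+u$, and further differentiation gives
\begin{equation}\label{eq:derivs}
g_0^{(k)}=\kappa^kg_0+uC_k ,
\end{equation}
where $C_1=1$, $C_2=\kappa+\psi'$, and
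\begin{align}
C_3&=\kappa^2+\kappa\psi'+\psi'^2+\psi'',\\
C_4&=(\kappa+\psi')(\kappa^2+\psi'^2)+(\kappa+3\psi')\psi''+\psi''' .
\end{align}
From Eq.~\eqref{eq:family},
\begin{multline}
\psi'=2\kappa+2\alpha_1+8y\alpha_2\\+(24y^2-4)\alpha_3+(64y^3-24y)\alpha_4 .
\end{multline}
Bounding each term separately gives $|\psi''''|\le0.47$ and the following ranges:
\begin{center}
\begin{tabular}{c|cc}
&$y\le0$&$y\ge0$\\\hline
$\psi'$&$[-1.12,0.31]$&$[-1.61,-0.18]$\\
$\psi''$&$[-0.75,0.34]$&$[-0.93,0.16]$\\
$\psi'''$&$[-0.43,0.56]$&$[-0.73,0.25]$\\
$C_2$&$[-0.63,0.81]$&$[-1.12,0.32]$\\
$C_3$&$[-0.57,1.29]$&$[-0.75,2.21]$\\
$C_4$&$[-2.44,2.99]$&$[-4.60,4.38]$
\end{tabular}
\end{center}

The logarithmic derivative of $t'$ is $\psi'-\kappa$. It is negative, at least $-1.62$ for $y\le0$, and at least $-2.11$ for $y\ge0$. Since $\int t'dy\le T$, for $y\le0$ we obtain
\begin{equation}
\frac T{t'(y)}\ge1+y+\frac{1-e^{1.62y}}{1.62}+e^{1.62y}\,\frac{1-e^{-2.11}}{2.11}.
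\end{equation}
The right side exceeds $0.577$ at $y=-1$, has slope above $0.67$, and exceeds $1.416$ at $y=0$. Put $\lambda=1+1.15(1+y)$. Then $t'\le T/(0.577\lambda)$ and $f\le\lambda f_1$ for $y\le0$. For $y\ge0$, both $t'$ and $u$ decrease. Hence
\begin{equation}
\begin{aligned}
y\le0:&\quad u\le8.1\times10^4,&&0\le g_0\le7.6\times10^4,\\
y\ge0:&\quad u\le5.4\times10^4,&&0\le g_0\le1.239\times10^5 .
\end{aligned}
\end{equation}
Equation~\eqref{eq:derivs} gives $|g_0''''|\le2.6\times10^5$. It also gives $|g_0'''|\le1.14\times10^5$ for $y\le0$ and $|g_0'''|\le1.34\times10^5$ for $y\ge0$.

\emph{Doppler term.} Its contribution to the track is $g_D={\rm Re}\,(R_\odot fe^{i\Omega t-i\phi})'$. The logarithmic derivative of the expression in parentheses is $\kappa+i\Omega t'$. Its modulus is at most $\omega$, where $\omega=11/\lambda$ for $y\le0$ and $\omega=4.5$ for $y\ge0$.

The table gives $|t^{(k+1)}|\le q_kt'$, with $(q_1,\dots,q_4)=(1.62,3,8.5,25)$ for $y\le0$ and $(2.11,4.7,17,54)$ for $y\ge0$. By the chain rule, $|g_D^{(k-1)}|\le R_\odot fB_k$, where
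\begin{align}
B_1&=\omega,\qquad B_2=\omega^2+q_1\omega,\nonumber\\
B_3&=\omega^3+3q_1\omega^2+q_2\omega,\nonumber\\
B_4&=\omega^4+6q_1\omega^3+(3q_1^2+4q_2)\omega^2+q_3\omega,\nonumber\\
B_5&=\omega^5+10q_1\omega^4+(15q_1^2+10q_2)\omega^3\nonumber\\
&\quad+(10q_1q_2+5q_3)\omega^2+q_4\omega .
\end{align}
We have $R_\odot f\le1.5\lambda$ for $y\le0$ and $R_\odot f\le4$ for $y\ge0$. It follows that $|g_D|\le20$, $|g_D'|\le210$ and $|g_D''|\le3000$, and that
\begin{equation}
\begin{aligned}
y\le0:&\ \ |g_D'''|\le4.6\times10^4,&&|g_D''''|\le7.8\times10^5/\lambda^2,\\
y\ge0:&\ \ |g_D'''|\le10^4,&&|g_D''''|\le10^5 .
\end{aligned}
\end{equation}
Since $\int_{-1}^0\lambda^{-4}dy<0.261$, the root mean square of $g_D''''$ is below $3\times10^5$. Adding the intrinsic bounds gives the stated $M_2$ and $M_\infty$.

\emph{Extension.} On $[-1,1]$ these estimates give, in units of $10^5$,
\begin{equation}
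\begin{aligned}
g&\in[-0.01,1.24],&g'&\in[-0.01,1.19],\\
g''&\in[-0.64,0.87],&g'''&\in[-0.93,1.6].
\end{aligned}
\end{equation}
Extend $g$ at each end by its Taylor polynomial of degree $r-1$. This leaves $M_2$ and $M_\infty$ unchanged. It widens the range of each lower derivative, on either side, by at most $\ell$ times the bound on the next derivative. The results lie in the intervals~\eqref{eq:intervals}.
\end{proof}

All these bounds are proportional to the frequency scale. The proposition therefore also holds for the same shapes on any band $[f_1,8f_1/3]$ with $f_1\le3$~mHz. Any phase difference between a physical harmonic and its fit can be placed in $A$, where it counts toward condition (c).

\subsection{Detection probability}

Table~\ref{tab:searches} defines three searches. The \emph{fast} and \emph{deep} searches use the intervals~\eqref{eq:intervals}. The \emph{broad} search multiplies $I_2$ by ten and is intended for tracks ten times rougher than Proposition~\ref{prop:family} allows. Table~\ref{tab:bounds} evaluates Theorem~\ref{thm:main} for each.

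\begin{table*}
\caption{Search settings. $N$ is the number of values stored per segment, $KN$ the number of Fourier outputs, and $KNn_{r-1}$ the number of multiply-adds in Eq.~\eqref{eq:forward}.}
\label{tab:searches}
\begin{ruledtabular}
\begin{tabular}{lccclccc}
Search&$r$&$K$&$\sigma^2$&$(n_0,\dots,n_{r-1})$&$N$&$KN$&$KNn_{r-1}$\\\hline
Fast&3&36&15&$(16670,871,74)$&$1.1\times10^9$&$3.9\times10^{10}$&$2.9\times10^{12}$\\
Deep&4&25&30&$(24004,1799,197,46)$&$3.9\times10^{11}$&$9.8\times10^{12}$&$4.5\times10^{14}$\\
Broad&3&64&15&$(9379,280,122)$&$3.2\times10^8$&$2.1\times10^{10}$&$2.5\times10^{12}$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{Guarantees from Theorem~\ref{thm:main} at $\pfa=10^{-2}$. ``Modulated'' signals are those of Proposition~\ref{prop:family}, with the Doppler phase and any envelope obeying (c). ``Flat'' signals have constant Fourier amplitude in white noise and no Doppler phase, so that $A\propto e^{\kappa y/2}$ and $\nu=\kappa/4\pi<0.04$. The constants $M_2$ and $M_\infty$ are in units of $10^5$.}
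\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{llccccccccc}
Signals&Search&$M_2$&$M_\infty$&$\nu$&$H$&$\rho_*$&$\mu$&$\rho$&$z$&$1-\pdet\le$\\\hline
Modulated&Fast&1.6&1.6&1.5&92.1&18.55&0.095&\textbf{21.5}&1.90&0.050\\
Modulated&Deep&5.6&10.5&1.5&83.6&17.09&0.103&\textbf{20.0}&1.85&0.050\\
Ten times rougher&Broad&16&16&1.5&149.2&23.79&0.083&\textbf{27.0}&2.06&0.038\\
Flat&Fast&1.34&1.34&0.04&88.7&18.32&0.070&\textbf{21.2}&2.12&0.032\\
Flat&Deep&2.6&2.6&0.04&79.2&16.76&0.064&\textbf{19.4}&2.00&0.037
\end{tabular}
\end{ruledtabular}
\end{table*}

For the first two rows, the four terms of Eq.~\eqref{eq:H} are
\begin{align}
H_{\rm fast}&\simeq20.80+79.55-25.33+16.98<92.1,\nonumber\\
H_{\rm deep}&\simeq26.69+62.87-18.67+12.61<83.6 .
\end{align}
Equation~\eqref{eq:miss} then bounds the miss probabilities by $0.0288\times1.71$ and $0.0322\times1.53$, both below $0.05$.

These thresholds depend only weakly on our choices. For $\pfa=10^{-4}$, $\rho_*^2$ grows by $11.6$ at most, and 95\% detection is guaranteed at $\rho=21.9$ (fast) and $20.4$ (deep). For $\nu=3$ and $\pfa=10^{-2}$, it is guaranteed at $22.0$ and $20.8$. At $\rho=30$, with the settings of the first row, the miss probability is below $10^{-18}$.

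\emph{Comparison with Ref.~\cite{Speri25}.} That search reaches 94\% at a total SNR of 30. If the harmonic carries a fraction $\chi$ of the total squared SNR inside our band, our thresholds in total SNR are $21.5/\sqrt\chi$ and $20/\sqrt\chi$. They are below 30 for $\chi\ge0.52$ and $\chi\ge0.45$, respectively. This conversion treats the other harmonics as orthogonal to the filters near the track. The search of Ref.~\cite{Speri25} evaluates about $10^7$ statistics of up to $631\times201$ terms each, or roughly $10^{12}$ terms. The arithmetic of our fast search is comparable.

\emph{Comparison with Ref.~\cite{Cutler26}.} The injections used there have the shapes of our flat signals, and the SNR is defined as ours is. With the wide box, 41, 44 and 46 of 48 runs exceed threshold at $\rho=21.2$, $24.0$ and $28.3$. Our fast search guarantees more than 96\% at $\rho=21.2$, and our deep search does so at $19.4$. Their budget of 200 candidates, $10^4$ generations and $1.6\times10^5$ delays amounts to $3\times10^{11}$ Fourier outputs, eight times as many as the fast search uses.

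The two search spaces are not nested. Ours contains all tracks that obey derivative bounds obtained from the catalog, while their wide box contains only five-parameter tracks, some much rougher than ours. We do not reach the SNR of 14.1 that they obtain with the narrow box, a known amplitude and a static detector.

\section{Conclusions}\label{sec:conclusions}

\subsection{Main results}

We constructed a single-harmonic EMRI search that needs no waveform templates, optimizer or simulated background. For one harmonic in stationary Gaussian noise we proved the following.
\begin{itemize}
\item \textbf{Sensitivity.} Detection probability exceeds 95\% at in-band SNR 21.5 for the fast search and 20 for the deep search, at $\pfa=10^{-2}$. Lowering $\pfa$ to $10^{-4}$ adds $0.4$ to each threshold.
\item \textbf{Parameter space coverage.} The guarantee holds for each signal obeying (a)--(c). The phase conditions hold for all the relativistic fits of Ref.~\cite{Cutler26}, at every sky position. Tracks ten times rougher are detected at SNR 27.
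\item \textbf{Computational cost.} The cost is fixed in advance. The fast search needs $4\times10^{10}$ Fourier outputs and $3\times10^{12}$ multiply-adds. The deep search costs about 200 times more and needs terabytes of memory.
\end{itemize}

\subsection{Future improvements}

\begin{itemize}
\item \textbf{Wider populations.} We have not verified (a) and (b) over the entire prior of Ref.~\cite{Speri25}, in particular for harmonics that reach the separatrix inside the band. Condition (c) is an assumption, and we have not computed the distribution of $\chi$. Each can be checked from noise-free waveforms. Theorem~\ref{thm:main} then applies equally to inclined or environmentally perturbed orbits that pass the check.
\item \textbf{Implementation.} The search has not been run, so we quote operation counts and no timings. Our bounds use the worst case at every step, and an injection campaign may find lower thresholds.
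\item \textbf{Parameter identification.} A backward pass through Eq.~\eqref{eq:forward} samples tracks in proportion to their contribution to $\mathcal B$. These could seed the follow-ups of Refs.~\cite{Speri25,Fantoccoli26}. Our theorem concerns detection and does not bound their accuracy.
\end{itemize}

\subsection{Astrophysical implications}

At fixed detector-frame parameters, SNR is inversely proportional to luminosity distance. For the sources covered here, the guaranteed reach of the deep search is $1.5\sqrt\chi$ times that of a search with threshold 30. When one harmonic in the band dominates, the gain approaches a factor of 3.4 in Euclidean volume, and the threshold approaches the value assumed in rate forecasts~\cite{Babak17}.

\subsection{Implications for the LISA global fit}

Because $\mathcal B$ has mean at most one in noise, so does any average of such statistics over bands and settings, however correlated they are. Averaging ten searches adds $\ln10$ to $H$ and raises each threshold above by less than $0.2$. Several bands can thus be scanned with a single calibrated test. This calibration assumes Gaussian residuals with a known spectrum, and the effect of imperfectly subtracted sources remains to be bounded.

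\end{document}
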